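\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\1{\mathbf 1}
\def\i{\mathrm i}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\vep{\varepsilon}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Joint temporal and contemporaneous aggregation of\\
random-coefficient AR($p$) processes: a complete classification}
\author{Claude}
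\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all scaling limits of the partial sums, over $n$ time points, of $N$ independent AR($p$) processes with independent random roots $a_1,\dots,a_p\in[0,1)$. The innovations are normally attracted to an $\alpha$-stable law, and $\P(1-a_j\le x)\sim{\rm const}\,x^{\beta_j}$ as $x\downarrow0$. The result covers every $p\ge1$, $0<\alpha\le2$ and $\beta_j>0$, and every way in which $N,n\to\infty$. Convergence holds in Skorohod's $M_1$ topology. For $\alpha>1$ there can be up to $p$ critical rates $N\asymp n^{\beta_1+\dots+\beta_k}$, and the stability index of the limit changes at each of them. This solves a problem of Pilipauskait\.e, Skorniakov and Surgailis and corrects the Hurst index they conjectured. For $p=1$ it supplies the cases $\alpha=\beta$ and $\alpha<\beta=1$ that are missing from their theorem.
\end{abstract}

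\section{Introduction}

A sum of many autoregressions with random coefficients can have long memory, although each summand, given its coefficients, forgets its past exponentially fast. This observation goes back to Robinson \cite{robi78} and Granger \cite{gran80}. For a panel of independent copies $X_1,\dots,X_N$ of a stationary process $X$, the basic statistic is
\begin{equation}\label{S}
S_{N,n}(\tau):=\sum_{i=1}^N\sum_{t=1}^{[n\tau]}X_i(t),\qquad\tau\ge0.
\end{equation}
Its limit law as $N,n\to\infty$ may depend on the relative growth of $N$ and $n$.

For the random-coefficient AR(1) process, this dependence was worked out by Pilipauskait\.e and Surgailis \cite{pili14} under finite variance. Pilipauskait\.e, Skorniakov and Surgailis \cite{PSS} treated innovations attracted to an $\alpha$-stable law, $0<\alpha\le2$, and a coefficient whose density is asymptotic to $\psi_1(1-u)^{\beta-1}$ as $u\uparrow1$. Their Theorem~2.2 gives the finite-dimensional limits of \eqref{S} except on the lines $\alpha=\beta$ and $\alpha<\beta=1$, and it exhibits at most one critical growth rate. On the excluded lines we know only of the iterated limits of Ned\'enyi and Pap \cite{nede16}, for Gaussian innovations and $\beta=2$. Remark~2.2 of \cite{PSS} poses the problem of finding the joint limits for the model
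\begin{equation}\label{ARp}
(1-a_1B)\cdots(1-a_pB)X(t)=\sigma\vep(t),\qquad t\in\Z,
\end{equation}
where $B$ is the backshift, $\sigma=1$, and the $a_j\in[0,1)$ are independent with exponents $\beta_j$. That remark also conjectures iterated limits which depend on the exponents only through $\min_j\beta_j$.

We solve this problem for all values of the parameters and all growth rates. The coefficients need not have densities, and the convergence is functional. Order the exponents so that $\beta_1\le\dots\le\beta_p$, and put
\begin{equation}\label{H}
\bar\beta_k:=\beta_1+\dots+\beta_k,\qquad
H(r):=\frac1\alpha+\sum_{j=1}^p\Big(1-\frac{\beta_j}r\Big)_+,\qquad
r_*:=\max\{r\le\alpha:H(r)\le1\},
\end{equation}
where $\bar\beta_0=0$ and $r_*$ is used only for $\alpha>1$. Table~\ref{tab} summarizes Theorems~\ref{thm1} and~\ref{thm2} for distinct exponents. The theorems also cover ties, which bring in logarithmic factors given by volumes of polytopes.

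\begin{table}[htbp]
\centering\small
\begin{tabular}{lll}
\hline
Parameters&Growth of $N$ and $n$&Limit process\\ \hline
$\alpha>1$, $\beta_k<r_*$&$n^{\bar\beta_{k-1}}\ll N\ll n^{\bar\beta_k}$&$\beta_k$-stable, $H(\beta_k)$-self-similar\\
$\alpha>1$, $\beta_k<r_*$&$N\sim\mu n^{\bar\beta_k}$&intermediate Poisson\\
$\alpha>1$, $H(\alpha)<1$&above all critical rates&$\alpha$-stable, $H(\alpha)$-self-similar\\
$\alpha>1$, $H(\alpha)\ge1$&above all critical rates&$r_*$-stable line\\ \hline
$\beta_1<\alpha\le1$&$N/n^{\beta_1}\to0$; $\mu$; $\infty$&$\beta_1$-stable; Poisson; $(\alpha\beta_1)$-stable line\\
$\alpha=\beta_1=1$&$\min(1,\log n/\log N)\to\lambda$&Cauchy motion $+$ Cauchy line\\
$\alpha\le\beta_1\le1$, $\alpha<1$&below; at; above a critical rate&$\alpha$-stable motion; sum; $(\alpha\beta_1)$-stable line\\
$\alpha\le1<\beta_1$&arbitrary&$\alpha$-stable motion\\ \hline
\end{tabular}
\caption{Limits of $S_{N,n}$ for $\beta_1<\dots<\beta_p$. A `line' is a process $\{V\tau\}$ with random slope $V$, and a `motion' is a L\'evy process.}\label{tab}
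\end{table}

For example, let $\alpha=2$, $p=2$ and $(\beta_1,\beta_2)=(1.6,1.8)$. The limit is $1.6$-stable when $N\ll n^{1.6}$ and $1.8$-stable when $n^{1.6}\ll N\ll n^{3.4}$. When $N\gg n^{3.4}$ it is fractional Brownian motion with Hurst index $0.8$.

The table has a simple heuristic explanation. Put $T_j:=(1-a_j)^{-1}$. Given its coefficients, one series contributes to $S_{N,n}(1)$ a nearly $\alpha$-stable term of size
\[
n^{1/\alpha}\,T_1\cdots T_p\,\big(1\vee\max_jT_j/n\big)^{1/\alpha-1}.
\]
For $\alpha>1$, this grows linearly in $T_j$ up to $T_j\approx n$, and more slowly in the largest $T_j$ afterwards. As $N$ increases, the panel begins to contain series in which $T_1$ is of order $n$, then series in which both $T_1$ and $T_2$ are, and so on. About $n^{\bar\beta_k}$ series are needed for $k$ such coordinates. The cascade stops when the bulk of the panel outweighs its extremes ($r=\alpha$), or when it becomes more efficient to move all the large coordinates beyond $n$ together ($H(r)=1$). For $\alpha\le1$ nothing is lost beyond $n$, so there is no cascade.

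Second-order properties of aggregated AR($p$) processes were studied by Oppenheim and Viano \cite{oppe04} and by Dacunha-Castelle and Ferm\'{\i}n \cite{dacu08}. In particular, the additivity of the exponents in $H(2)$ is already visible in the spectral densities of \cite{dacu08}. Slow, intermediate and fast growth regimes are familiar from network traffic models; see \cite{miko02,gaig03,leip21}.

As in \cite{pili14,PSS}, our proofs begin by conditioning on the coefficients. The main new step is Lemma~\ref{lem3}, which evaluates the resulting integrals in all the stable regimes, including ties and boundary cases. The use of association for $M_1$-tightness is an idea of Louhichi and Rio \cite{louh11}, and our chaining argument is in the spirit of Avram and Taqqu \cite{avra89}. We do not treat slowly varying corrections to the tails or dependence between the $a_j$.

\medskip
{\it Notation.} The letter $C$ denotes positive constants that do not depend on $N$ and $n$. For a vector $x$, we write $|x|$ for its maximum norm, $\ell(x)$ for the sum of its coordinates and $\Pi(x)$ for their product. The unit vectors are $\mathbf e_j$. A vector in $\R^k$, $k\le p$, is extended by zeros when it is used as a vector in $\R^p$. The space $\R^0$ is a point of measure one, at which $|x|=\ell(x)=0$ and $\Pi(x)=1$. Complex powers are principal values. The symbol $\Rightarrow$ means convergence of finite-dimensional distributions on $[0,\infty)$, written $\to_{\rm fdd}$, together with weak convergence in $D[0,1]$ with the $M_1$ topology.

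\section{Main results}

\subsection{Assumptions}

We use the class of innovations of \cite{PSS}.

\begin{definition}
For $0<\alpha<2$, we write $\vep\in\mathcal D(\alpha)$ if $x^\alpha\P(\vep>x)$ and $x^\alpha\P(\vep\le-x)$ have finite limits as $x\to\infty$, not both zero. For $\alpha=2$ we require $0<\E\vep^2<\infty$ instead. In addition, $\vep$ must be centered if $\alpha>1$ and symmetric if $\alpha=1$.
\end{definition}

By \cite[Theorem~2.6.5]{ibra71}, such a variable satisfies
\begin{equation}\label{chf}
\log\E\e^{\i\theta\vep}=-|\theta|^\alpha_\omega+o(|\theta|^\alpha),\quad\theta\to0,\qquad|\theta|_\omega^\alpha:=|\theta|^\alpha\omega(\theta),
\end{equation}
where $\omega(\theta)$ depends only on the sign of $\theta$ and $\operatorname{Re}\omega>0$. Let $\zeta_\alpha$ be the L\'evy process with $\E\e^{\i\theta\zeta_\alpha(1)}=\e^{-|\theta|^\alpha_\omega}$.

In \eqref{ARp}, the variables $a_1,\dots,a_p$, $\sigma$ and $\vep(t)$, $t\in\Z$, are independent. The $\vep(t)$ are copies of $\vep\in\mathcal D(\alpha)$. The coefficients $a_j\in[0,1)$ satisfy
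\begin{equation}\label{tail}
\P(1-a_j\le x)\sim\frac{\psi_j}{\beta_j}x^{\beta_j},\quad x\downarrow0,\qquad\psi_j>0,\quad0<\beta_1\le\dots\le\beta_p.
\end{equation}
The scale $\sigma>0$ is bounded away from $0$ and $\infty$. The main case is $\sigma=1$; a random $\sigma$ is needed for Corollary~\ref{cor2}. Put
\[
T_j:=(1-a_j)^{-1},\qquad T:=(T_1,\dots,T_p),\qquad R_k:=\sigma T_{k+1}\cdots T_p,\quad0\le k\le p.
\]
Then $\E R_k^q<\infty$ for $0<q<\beta_{k+1}$, where $\beta_{p+1}:=\infty$. The stationary solution of \eqref{ARp} is
\begin{equation}\label{MA}
X(t)=R_0\sum_{s\le t}b(t-s)\vep(s).
\end{equation}
Here $b$ is the convolution of the $p$ geometric distributions $\{(1-a_j)a_j^t,\ t\ge0\}$. The series converges absolutely a.s., because $b$ decays exponentially.

\subsection{Limiting processes}

Let $g=\sum_j\theta_j\1_{(0,\tau_j]}$ be a finite sum with real coefficients. We say that a process $\cS$ has {\it exponent} $\Theta=\Theta(g)$ if $\E\exp\{\i\sum_j\theta_j\cS(\tau_j)\}=\e^{-\Theta}$ for all such $g$. Let $\cE=(\cE_1,\dots,\cE_p)$ have independent standard exponential coordinates. For $y\in[0,\infty)^p$, $y\ne0$, let $f_y$ be the density of $y\cdot\cE$. Define
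\begin{equation}\label{FG}
F_g(y):=\int_\R\big|\E g(s+y\cdot\cE)\big|_\omega^\alpha\,\d s,\qquad
G_g(y):=\Big|\int_\R g\Big|^\alpha_\omega\int_0^\infty f_y(s)^\alpha\,\d s,
\end{equation}
where $y=0$ is allowed in $F_g$. Let
\[
\nu_k(\d y):=\prod_{j=1}^k\psi_jy_j^{-\beta_j-1}\d y_j,\qquad y\in(0,\infty)^k.
\]
For $0<r\le\alpha$, put $k(r):=\#\{j:\beta_j<r\}$ and $m(r):=\#\{j:\beta_j=r\}$. With $k=k(r)$ and $m=m(r)$, put
\[
\kappa_r:=\gamma_r\,\psi_{k+1}\cdots\psi_{k+m}\,\E R_{k+m}^r,\qquad
\gamma_r:=\frac{\Gamma(1-r/\alpha)}r\ \ (r<\alpha),\qquad\gamma_\alpha:=1.
\]
There are three families of limits. The convergence of the integrals below and the existence of the processes are proved in Section~\ref{sec4}.

\medskip
{\it Stable self-similar processes.} Let $0<r\le\alpha$ and $k=k(r)$. If $k=0$ or $H(r)<1$, then $\cY_r$ is the process with exponent
\begin{equation}\label{Y}
\kappa_r\int\Pi(y)^rF_g(y)^{r/\alpha}\,\nu_k(\d y).
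\end{equation}
It is $r$-stable. It is $H(r)$-self-similar, because
\begin{equation}\label{scale}
F_{g(\cdot/c)}(y)=cF_g(y/c),\qquad c>0.
\end{equation}
For $k=0$ the exponent is $\kappa_r(\int|g|^\alpha_\omega)^{r/\alpha}$. In that case $\cY_\alpha=\kappa_\alpha^{1/\alpha}\zeta_\alpha$, while for $r<\alpha$ the process $\cY_r$ is $\zeta_\alpha$ times an independent positive factor. The process $\cY_2$ is a fractional Brownian motion.

\medskip
{\it Intermediate processes.} For $\alpha>1$, call an index $k\in\{1,\dots,p\}$ {\it critical} if $\beta_k<\min(\beta_{k+1},r_*)$. For $\alpha\le1$, call $k$ critical if $k=1$ and $\beta_1<\min(\beta_2,\alpha)$. For critical $k$ and $\mu>0$, the process $\cZ_{k,\mu}$ has exponent
\begin{equation}\label{Z}
\mu\int\E\big[1-\exp\{-R_k^\alpha\Pi(y)^\alpha F_g(y)\}\big]\,\nu_k(\d y).
\end{equation}

{\it Random lines.} Let $\alpha>1$ and $H(\alpha)\ge1$. Take $r=r_*$, so that $H(r)=1$ and $k=k(r)\ge1$, and put $\chi:=\bar\beta_k/r=k-1+1/\alpha$. On the vectors $u=(1,u_2,\dots,u_k)$ with $u_j>0$, define the measure
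\[
\tilde\nu(\d u):=\frac{\psi_1}\chi\prod_{j=2}^k\psi_ju_j^{-\beta_j-1}\d u_j.
\]
Then $V$ is the $r_*$-stable variable for which $\{V\tau\}$ has exponent
\begin{equation}\label{V1}
\kappa_r\int\Pi(u)^rG_g(u)^{r/\alpha}\,\tilde\nu(\d u).
\end{equation}
For $\alpha<1$ and $\beta:=\beta_1\le1$, we let $V$ be the $(\alpha\beta)$-stable variable for which $\{V\tau\}$ has exponent
\begin{equation}\label{V2}
\alpha\gamma_{\alpha\beta}\sum_{j:\,\beta_j=\beta}\psi_j\,\E(R_0/T_j)^{\alpha\beta}\,G_g(\mathbf e_j)^\beta.
\end{equation}
Note that $G_g(\mathbf e_j)=\alpha^{-1}|\int g|^\alpha_\omega$. For $\alpha<1<\beta_1$ we put $V:=0$.

\subsection{Limit theorems}

We first define the normalization. Given $r$, let $k=k(r)$, $m=m(r)$ and $z:=r^{-1}\log(N/n^{\bar\beta_k})$. Put
\begin{equation}\label{C}
\cC:=\begin{cases}
[0,\log n]^m,&\alpha>1,\ H(r)<1,\\
\{(x_0,\dots,x_m):x_0\ge0,\ 0\le x_j\le\log n+x_0/\chi\text{ for }j\ge1\},&\alpha>1,\ H(r)=1,\\
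[0,\infty)^m,&\alpha\le1,
\end{cases}
\end{equation}
and
\begin{equation}\label{Pol}
\cP:=\begin{cases}\cC\cap\{\ell(x)=z\},&r<\alpha,\\ \cC\cap\{\ell(x)\le z\},&r=\alpha,\end{cases}
\qquad L:=\operatorname{vol}(\cP).
\end{equation}
Volume on the hyperplane $\{\ell(x)=z\}$ means Lebesgue measure after dropping the last coordinate. Let $e(r)$ be the dimension of $\cP$, so that $L=1$ when $e(r)=0$. Finally, put
\begin{equation}\label{A}
A_{N,n}(r):=(NL)^{1/r}n^{H(r)}=L^{1/r}\e^zn^{k+1/\alpha}.
\end{equation}

\begin{theorem}\label{thm1}
Let $1<\alpha\le2$ and $N,n\to\infty$.

\smallskip\noindent
(i) Let $r<r_*$ be one of the $\beta_j$, and let $k=k(r)$, $m=m(r)$. If $N/n^{\bar\beta_k}\to\infty$ and $N/n^{\bar\beta_{k+m}}\to0$, then
\begin{equation}\label{t1}
A_{N,n}(r)^{-1}S_{N,n}(\tau)\Rightarrow\cY_r(\tau).
\end{equation}
(ii) If $k$ is critical and $N/n^{\bar\beta_k}\to\mu\in(0,\infty)$, then
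\begin{equation}\label{t2}
n^{-k-1/\alpha}S_{N,n}(\tau)\Rightarrow\cZ_{k,\mu}(\tau).
\end{equation}
(iii) If $k=k(r_*)$ and $N/n^{\bar\beta_k}\to\infty$, then
\begin{align}
A_{N,n}(r_*)^{-1}S_{N,n}(\tau)&\Rightarrow\cY_\alpha(\tau)&&\text{when }H(\alpha)<1,\label{t3}\\
A_{N,n}(r_*)^{-1}S_{N,n}(\tau)&\Rightarrow V\tau&&\text{when }H(\alpha)\ge1.\label{t4}
\end{align}
\end{theorem}

If the $\beta_j$ are distinct, none equals $r_*$, and $H(\alpha)\ne1$, then $L=1$ throughout Theorem~\ref{thm1}.

\begin{theorem}\label{thm2}
Let $0<\alpha\le1$ and $N,n\to\infty$. Put $\beta:=\beta_1$, $r:=\min(\alpha,\beta)$ and $A':=A_{N,n}(r)$.

\smallskip\noindent
(i) If the index $1$ is critical and $N/n^\beta\to\mu\in(0,\infty)$, then \eqref{t2} holds with $k=1$.

\smallskip\noindent
In (ii) and (iii), if the index $1$ is critical, assume that $N/n^\beta\to0$ or $N/n^\beta\to\infty$.

\smallskip\noindent
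(ii) Let $\alpha=1$ and $L^{-1}\operatorname{vol}(\cP\cap\{|x|\le\log n\})\to\lambda\in[0,1]$. Then
\[
S_{N,n}(\tau)/A'\Rightarrow\lambda^{1/r}\cY_r(\tau)+(1-\lambda)^{1/r}\,\tau\,\cY_r'(1),
\]
where $\cY'_r$ is an independent copy of $\cY_r$.

\smallskip\noindent
(iii) Let $\alpha<1$, and put
\[
A'':=\begin{cases}nN^{1/(\alpha\beta)},&\beta<1,\\ n(\alpha^{-1}N\log N)^{1/\alpha},&\beta=1,\\ 0,&\beta>1.\end{cases}
\]
If $A'/(A'+A'')\to\lambda\in[0,1]$, then, with $V$ independent of $\cY_r$,
\[
S_{N,n}(\tau)/(A'+A'')\Rightarrow\lambda\cY_r(\tau)+(1-\lambda)V\tau.
\]
\end{theorem}

Every sequence with $N,n\to\infty$ has a subsequence covered by these theorems, and the limits are non-degenerate. Hence every non-zero finite-dimensional limit of $S_{N,n}$, under any deterministic positive normalization, is a constant multiple of one of the processes listed.

For $p=1$ the theorems contain \cite[Theorem~2.2]{PSS}. Substituting the parameter values excluded there gives the following.

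\begin{corollary}\label{cor1}
Let $p=1$, $\sigma=1$, $\beta=\beta_1$ and $N,n\to\infty$.

\smallskip\noindent
(i) If $1<\alpha=\beta\le2$, then, with no condition on the growth of $N$ and $n$,
\[
\big(Nn\log\min(n,N^{1/\alpha})\big)^{-1/\alpha}S_{N,n}(\tau)\Rightarrow\psi_1^{1/\alpha}\zeta_\alpha(\tau).
\]
(ii) If $\alpha=\beta=1$ and $\min(1,\log n/\log N)\to\lambda$, then, with $\zeta_1'$ an independent copy of $\zeta_1$,
\[
(Nn\log N)^{-1}S_{N,n}(\tau)\Rightarrow\psi_1\big(\lambda\zeta_1(\tau)+(1-\lambda)\tau\zeta_1'(1)\big).
\]
(iii) If $\alpha=\beta<1$, then Theorem~\ref{thm2}(iii) holds with $A'=(\alpha^{-1}Nn\log N)^{1/\alpha}$ and $\cY_r=\psi_1^{1/\alpha}\zeta_\alpha$. The transition occurs at $N\asymp n^\alpha(\log n)^{\alpha/(1-\alpha)}$.

\smallskip\noindent
(iv) If $\alpha<\beta=1$, then it holds with $A'=(Nn)^{1/\alpha}$ and $\cY_r=(\E T_1^\alpha)^{1/\alpha}\zeta_\alpha$. The transition occurs at $\log N\asymp n^{1-\alpha}$.
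\end{corollary}

For $\alpha=2$, part (i) interpolates between the two iterated limits of \cite{nede16}. Next, negative and complex roots of the kind considered in \cite{oppe04} can be added to the model.

\begin{corollary}\label{cor2}
Let $Q(x)=\prod_l(1-w_lx)$ be a real random polynomial of fixed degree, independent of the $a_j$ and the innovations. Assume that $0<|w_l|<1$ and $\E(1-|w_l|)^{-1}<\infty$. Assume also that the numbers $w_l/|w_l|$ are non-random, distinct and different from $1$. Then Theorems~\ref{thm1} and~\ref{thm2} hold in the sense of $\to_{\rm fdd}$, with $\sigma=1/Q(1)$, for the stationary solution of
\[
Q(B)(1-a_1B)\cdots(1-a_pB)\tilde X(t)=\vep(t).
\]
\end{corollary}

\begin{remark}
We can now decide the conjectures of \cite[Remark~2.2]{PSS} for $\beta_1<\alpha=2$. When the inner limit in an iterated limit exists, a diagonal argument turns the iterated limit into a joint one.

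For fixed $N$, the process $n^{-1/2}S_{N,n}$ has a finite-dimensional limit by \eqref{cond} below. So \eqref{t1} shows that the normalized limit $\lim_N\lim_n$ is the sub-Gaussian process $\cY_{\beta_1}$, as conjectured. The normalization is of order $n^{1/2}(N(\log N)^{m(\beta_1)-1})^{1/\beta_1}$.

For the other order, suppose that $H(2)<1$. Choose $s_j>(2-\beta_j)_+$ with $\sum_js_j=1$. By \eqref{bb} below,
\[
\E X(0)^2\le C\E[\Pi(T)^2/|T|]\le C\prod_j\E T_j^{2-s_j}<\infty.
\]
The inner limit thus exists by the central limit theorem. By \eqref{t3}, the normalized limit $\lim_n\lim_N$ is fractional Brownian motion with Hurst index $\frac12+\sum_j(1-\beta_j/2)_+$. This equals the conjectured value $(3-\beta_1)/2$ if and only if $\beta_2\ge2$. When $H(2)\ge1$, the limit for fast-growing $N$ is a random line.
\end{remark}

\section{The intermediate processes}

The process $\cZ_{k,\mu}$ collects the series in which $T_1,\dots,T_k$ are of order $n$ and the other $T_j$ are of order one. We give a Poisson representation and show that, for $\alpha>1$, it joins the two neighboring stable regimes. For $p=1$, properties of this kind are proved in \cite{pili14} and \cite[Proposition~3.1]{PSS}.

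\begin{proposition}\label{prop}
Let $k$ be critical.

\smallskip\noindent
(i) Let $\{(y^{(i)},R^{(i)})\}$ be a Poisson process with intensity $\mu\nu_k\otimes\P(R_k\in\cdot)$. Let $\zeta^{(i)}_\alpha$ be independent two-sided copies of $\zeta_\alpha$, independent of the Poisson process. Then
\[
\cZ_{k,\mu}(\tau)=_{\rm fdd}\sum_iR^{(i)}\Pi(y^{(i)})\int_\R\Big(\int_0^\tau f_{y^{(i)}}(t-s)\,\d t\Big)\d\zeta_\alpha^{(i)}(s),
\]
and the series converges a.s.\ for each $\tau$.

\smallskip\noindent
(ii) For $c>0$ and $\mu=c^{-\bar\beta_k}$, we have $\cZ_{k,1}(c\tau)=_{\rm fdd}c^{k+1/\alpha}\cZ_{k,\mu}(\tau)$.

\smallskip\noindent
(iii) Let $\alpha>1$. Let either $c\to\infty$ and $r=\beta_k$, or $c\to0$ and $r=\min(\beta_{k+1},r_*)$. Then
\[
c^{-H(r)}\Big(\frac{(\bar\beta_k|\log c|/r)^{e(r)}}{e(r)!}\Big)^{-1/r}\cZ_{k,1}(c\tau)\to_{\rm fdd}
\begin{cases}\cY_r(\tau),&H(r)<1,\\ V\tau,&H(r)=1.\end{cases}
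\]
\end{proposition}

\begin{remark}
By (iii), the intermediate processes form a chain. The small-scale limit of each is the large-scale limit of the next.
\end{remark}

\section{Proofs}\label{sec4}

We fix a sequence $N,n\to\infty$ and suppress the dependence on it. We write $A$ for the normalization in the statement being proved. Put
\[
\bar F(y):=(1\vee|y|)^{1-\alpha},\qquad\bar T:=n\vee|T|,\qquad
K_n:=nR_0^\alpha\bar F(T/n)=R_0^\alpha n^\alpha\bar T^{1-\alpha}.
\]
We often use the inequality $|\e^{-w}-\e^{-w'}|\le\min(2,|w-w'|)$, valid for $\operatorname{Re}w,\operatorname{Re}w'\ge0$.

We begin with two integrability facts. If $c_j>0$ and $\sum_jc_j<s$, then $\int\prod_jy_j^{c_j-1}(1\vee|y|)^{-s}\d y$ over the positive orthant is finite. For $k=k(r)$ we have $\sum_{j\le k}(r-\beta_j)=r(H(r)-1/\alpha)$. Hence, if $H(r)<1$,
\begin{equation}\label{int1}
\int\big(\Pi(y)^\alpha(1\vee|y|)^{1-\alpha+\eta}\big)^{q/\alpha}\nu_k(\d y)<\infty\quad\text{for all $(q,\eta)$ near $(r,0)$}.
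\end{equation}
If $\alpha>1$ and $H(r)=1$, then \eqref{int1} holds with $\tilde\nu$ in place of $\nu_k$, since the positive term $r-\beta_1$ drops out of the sum. Secondly, for critical $k$,
\begin{equation}\label{int2}
\E\int\min\big(1,R_k^\alpha\Pi(y)^\alpha\bar F(y)\big)\,\nu_k(\d y)<\infty.
\end{equation}
For $\alpha>1$, choose $q\in(\beta_k,\min(\beta_{k+1},r_*))$, use $\min(1,t)\le t^{q/\alpha}$, and apply \eqref{int1} with $r=q$. For $\alpha\le1$, bound the integrand by $CR_1^q\min(1,y^q)$ with $q\in(\beta_1,\min(\beta_2,\alpha))$.

The first lemma approximates the coefficients of the partial sums uniformly in $T$. Together with \eqref{int1} and \eqref{int2}, it shows that \eqref{Y}, \eqref{Z} and \eqref{V1} are finite.

\begin{lemma}\label{lem1}
Fix $g$, and put $c_n(s):=\sum_tg(t/n)b(t-s)$. Uniformly in $T\in[1,\infty)^p$,
\begin{gather}
|c_n(s)|\le C(n/\bar T)\e^{-|s|/(2\bar T)},\qquad s\in\Z,\ n\ge1,\label{cb}\\
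n^{-1}\sum_s|c_n(s)|^\alpha_\omega=F_g(T/n)+o(1)\bar F(T/n),\qquad n\to\infty.\label{appr}
\end{gather}
Moreover, $F_g$ is continuous, $|F_g|\le C\bar F$, and
\begin{equation}\label{inf}
F_g(y)/\bar F(y)\to G_g(u)\qquad\text{as }|y|\to\infty,\ y/|y|\to u.
\end{equation}
\end{lemma}

\begin{proof}
Here $T$ is deterministic. The variables $\xi_j:=[\cE_j/|\log a_j|]$ are geometric, with $\xi_j=0$ if $a_j=0$, and $b$ is the law of $\xi:=\sum_j\xi_j$. We have $T_j-1\le1/|\log a_j|\le T_j$, so $\E\e^{\xi_j/(2|T|)}\le2$. Suppose, by symmetry, that $T_1=|T|$, and put $\xi':=\xi-\xi_1$. Then
\begin{equation}\label{bb}
|T|\,b(t)=\E\big[a_1^{t-\xi'};\,\xi'\le t\big]\le2^p\e^{-t/(2|T|)}.
\end{equation}
Now $c_n(s)=\E g((s+\xi)/n)$, so $|c_n(s)|\le C\P(0<s+\xi\le Cn)$. For $|T|\ge n$, \eqref{cb} follows from \eqref{bb}. For $|T|<n$, it follows from $\P(\xi>t)\le2^p\e^{-t/(2n)}$.

Write $F_n(T)$ for the left side of \eqref{appr}, and let $T$ vary with $n$. Suppose first that $T/n\to y\in[0,\infty)^p$. Then $\xi/n\to y\cdot\cE$, so $c_n([ns])\to\E g(s+y\cdot\cE)$ for almost every $s$. By \eqref{cb} and dominated convergence,
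\[
F_n(T)=\int|c_n([ns])|_\omega^\alpha\,\d s\to F_g(y).
\]
Suppose next that $|T|/n\to\infty$ and $T/|T|\to u$. The equality in \eqref{bb} and bounded convergence give $|T|b(t_n)\to f_u(t)$ whenever $t_n/|T|\to t\ne0$. Hence $(|T|/n)c_n([|T|s])\to f_u(-s)\int g$ for $s\ne0$. Again by \eqref{cb},
\[
\frac{F_n(T)}{\bar F(T/n)}=\int\Big|\frac{|T|}nc_n([|T|s])\Big|_\omega^\alpha\d s\to G_g(u).
\]
The same bounds and the same two limit arguments apply with $f_y$ and $y\cdot\cE$ in place of $b$ and $\xi$. They give the stated properties of $F_g$. Every sequence $T$ has a subsequence of one of the two types, so \eqref{appr} follows.
\end{proof}

From now on, $(F,G)$ denotes either $(F_g,G_g)$ or $(c\bar F,c|\cdot|^{1-\alpha})$ with $c>0$. In both cases $\operatorname{Re}F\ge0$, the function $G$ is homogeneous of degree $1-\alpha$, and the last sentence of Lemma~\ref{lem1} holds. For an event $\Omega$, put
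\[
\Psi[F;\Omega]:=N\E\big[1-\exp\{-nA^{-\alpha}R_0^\alpha F(T/n)\};\,\Omega\big].
\]
We write $\Psi[F]$ when $\Omega$ is the sure event. Let $\Theta[F]$ be the exponent of the claimed limit, with $(F_g,G_g)$ replaced by $(F,G)$. In Theorem~\ref{thm2}(ii), where $G$ is constant, this means
\begin{equation}\label{Th1}
\Theta[F]=\kappa_r\big(\lambda F(0)^r+(1-\lambda)G^r\big).
\end{equation}
In every case $\Theta[c\bar F]\to0$ as $c\to0$.

\begin{lemma}\label{lem2}
Suppose that, for all the functions $F$ above,
\begin{equation}\label{goal}
\Psi[F]\to\Theta[F].
\end{equation}
Then there is a process $\cS$ with exponent $\Theta[F_g]$, and $A^{-1}S_{N,n}\Rightarrow\cS$.
\end{lemma}

\begin{proof}
A superscript $(i)$ refers to the $i$th series. The symbols $\P_a$ and $\E_a$ denote conditioning on all coefficients and scales. Let $\Sigma:=A^{-\alpha}\sum_{i\le N}K_n^{(i)}$. Since
\[
\E\e^{-c\Sigma}=(1-\Psi[c\bar F]/N)^N\to\e^{-\Theta[c\bar F]},
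\]
the sequence $\Sigma$ is tight.

\medskip\noindent{\it Finite-dimensional distributions.}
By \eqref{MA},
\[
A^{-1}\sum_j\theta_jS_{N,n}(\tau_j)=\sum_{i,s}w_{i,s}\vep_i(s),\qquad w_{i,s}:=A^{-1}R_0^{(i)}c_n^{(i)}(s).
\]
By \eqref{cb}, $\sum|w_{i,s}|^\alpha\le C\Sigma$ and $\max|w_{i,s}|^\alpha\le C\Sigma/n$. So \eqref{chf} and \eqref{appr} give
\begin{equation}\label{cond}
\E_a\exp\Big\{\i\sum_{i,s}w_{i,s}\vep_i(s)\Big\}
=\exp\Big\{-nA^{-\alpha}\sum_{i\le N}(R_0^{(i)})^\alpha F_g(T^{(i)}/n)\Big\}+o_{\rm p}(1).
\end{equation}
The error is bounded by $2$. The expectation of \eqref{cond} is therefore $(1-\Psi[F_g]/N)^N+o(1)$, which tends to $\e^{-\Theta[F_g]}$.

We have $|1-\E\e^{\i\theta\vep}|\le C|\theta|^\alpha$ for all $\theta$. The truncation inequality for characteristic functions then gives, for deterministic weights,
\begin{equation}\label{tailb}
\P\Big(\Big|\sum_sw_s\vep(s)\Big|>x\Big)\le Cx^{-\alpha}\sum_s|w_s|^\alpha.
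\end{equation}
Thus the finite-dimensional distributions are tight. They converge to those of a process $\cS$ with the stated exponent.

\medskip\noindent{\it An increment bound.}
Fix $M>1$ and work on $\{\Sigma\le M\}$. Put $q:=\max(\alpha,1)$ and $Y(t):=A^{-1}S_{N,n}(t/n)$. We claim that, for integers $0\le t<t+l\le4n$,
\begin{equation}\label{incr}
\P_a(|Y(t+l)-Y(t)|>x)\le C_Mx^{-q}\,l/n.
\end{equation}
For $\alpha\ge1$, this follows from \eqref{tailb}, from \eqref{cb} with $l$ in place of $n$, and from $K_l\le C(l/n)K_n$.

For $\alpha<1$, we prove the claim for a truncated version of $Y$. Let $\bar w_{i,s}$ be the value of $A^{-1}R_0(n/\bar T)\e^{-|s|/(2\bar T)}$ for the $i$th series. In the definition of $Y$, replace $\vep_i(s)$ by its projection onto the interval with endpoints $\pm M^{2/\alpha}/\bar w_{i,s}$. This changes $Y$ with conditional probability at most $CM^{-2}\sum\bar w_{i,s}^\alpha\le C/M$. We have $\E\min(|\vep|,x)\le Cx^{1-\alpha}$, and $\sum_sb(t-s)\e^{|s|/(2\bar T)}\le C$ for $0\le t\le4n$. Hence the truncated process satisfies
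\[
\E_a|Y(t)-Y(t-1)|\le C_M\sum_{i,s}A^{-1}R_0^{(i)}b^{(i)}(t-s)\,\bar w_{i,s}^{\alpha-1}\le C_M\Sigma/n.
\]
Markov's inequality gives \eqref{incr}.

\medskip\noindent{\it Tightness.}
Under $\P_a$, the increments of $Y$ are nondecreasing functions of independent variables. They are therefore associated \cite{esar67}. In particular, two increments satisfy
\[
\P_a(\Delta_1>x,\ \Delta_2<-x)\le\P_a(\Delta_1>x)\,\P_a(\Delta_2<-x).
\]
So the distance from $Y(t+l)$ to the segment joining $Y(t)$ and $Y(t+2l)$ exceeds $x$ with conditional probability at most $C_Mx^{-2q}(l/n)^2$.

Consider a block of $l=2^J$ steps in $[0,4n]$. For $0\le j<J$, let $D_j$ be the largest of these midpoint distances over the $2^j$ dyadic sub-blocks of length $l2^{-j}$. On the block, $Y$ is within $\sum_jD_j$ of a monotone sequence with the same end values. To construct that sequence, proceed level by level, and project the value of $Y$ at each midpoint onto the segment between the two values already chosen. Level $j$ increases the error by at most $D_j$. Choose $\vartheta\in(0,1)$ with $2\vartheta^{2q}>1$. Then
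\begin{equation}\label{chain}
\P_a\Big(\sum_jD_j>x\Big)\le C_M\sum_j2^j\big(x(1-\vartheta)\vartheta^j\big)^{-2q}(l2^{-j}/n)^2\le C_Mx^{-2q}(l/n)^2.
\end{equation}

We use the tightness criterion of \cite[Theorem~12.12.3]{whit02}. It requires that the supremum norms be tight. It also requires that three quantities tend to zero in probability, in the limit superior along the sequence, as $\delta\to0$: the oscillations on $[0,\delta]$ and $[1-\delta,1]$, and the $M_1$ modulus. The latter is the largest distance from the value at $\tau_2$ to the segment between the values at $\tau_1$ and $\tau_3$, over $\tau_1<\tau_2<\tau_3\le\tau_1+\delta$.

The supremum norm and the two oscillations are each controlled by \eqref{incr} and \eqref{chain} on a single block. For the modulus, cover $[0,n]$ by half-overlapping blocks of length $l=2^J\in[4\delta n,8\delta n)$. There are $O(1/\delta)$ of them, and for large $n$ each triple of times lies in one of them. By \eqref{chain}, the modulus exceeds $2x$ with conditional probability at most $C_Mx^{-2q}\delta$. Letting $\delta\to0$ and then $M\to\infty$ proves tightness.

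By \eqref{incr}, $\cS$ is stochastically continuous on $[0,1]$. Every subsequential $M_1$ limit therefore has the finite-dimensional distributions of $\cS$.
\end{proof}

The next lemma computes the limit in \eqref{goal} in all the stable regimes. Let $0<r\le\alpha$ and $d\ge0$, with $d\ge1$ if $r<\alpha$. Consider a sequence of closed convex sets $\cC\subset\R^d$ and numbers $z$. Define $\cP$ and $L$ by \eqref{Pol}. Assume that there are $x^*\in\cP$ and $\varrho\to\infty$ such that
\begin{equation}\label{geo}
\{x:|x-x^*|\le\varrho\}\subset\cC,\qquad\log L=o(\varrho),\qquad\ell(x^*)\le z-\varrho\ \text{ if }r=\alpha.
\end{equation}
Then $L\ge1$ eventually. Let $U$ be uniformly distributed on $\cP$. Call a deterministic sequence $v\in\R^d$ {\it small} if $|v|=O(1+\log L)$. For a measurable function $Z$ on $\R^d$ with $\operatorname{Re}Z\ge0$, put
\[
J[Z]:=\int_{\R^d}\e^{r(z-\ell(x))}\Big(1-\exp\big\{-L^{-\alpha/r}\e^{\alpha(\ell(x)-z)}Z(x)\big\}\Big)\d x.
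\]

\begin{lemma}\label{lem3}
(a) For small $v$, $\dist(U+v,\R^d\setminus\cC)\to\infty$ in probability.

\smallskip\noindent
(b) Let $\eta>0$, and let $\epsilon>0$ be sufficiently small. If
\begin{equation}\label{Zb}
|Z(x)|\le M\e^{-\eta\dist(x,\cC)},\qquad x\in\R^d,
\end{equation}
then $|J[Z]|\le CM^*$, where $M^*:=M^{(r-\epsilon)/\alpha}+M^{(r+\epsilon)/\alpha}$. This holds from some term of the sequence on, and neither that term nor $C$ depends on $Z$ or $M$.

\smallskip\noindent
(c) Let a sequence of functions $Z$ satisfy \eqref{Zb} with fixed $M$ and $\eta$. Suppose that $Z(U+v)$ converges in distribution to the same $Z_\infty$ for every small $v$. Then $J[Z]\to\gamma_r\E Z_\infty^{r/\alpha}$.
\end{lemma}

\begin{proof}
For $0<\delta<1$, the point $U$ lies in $x^*+(1-\delta)(\cP-x^*)$ with probability at least $(1-\delta)^d$. By convexity, the points of this set are at distance at least $\delta\varrho$ from $\R^d\setminus\cC$. If $r=\alpha$, they also satisfy $\ell(x)\le z-\delta\varrho$. This proves (a). With $h:=r^{-1}\log L$, it also shows that
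\begin{equation}\label{deep}
\ell(U)-z-h\to-\infty\quad\text{in probability, if }r=\alpha.
\end{equation}

If $r<\alpha$, put $\cH:=\{\ell(x)=z\}$ and $D(x):=\dist(x,\cC)$. If $r=\alpha$, put $\cH:=\R^d$ and $D(x):=\max(\dist(x,\cC),\ell(x)-z)$. Suppose that $x\in\cH$ and $D(x)\le t$. Then convexity and \eqref{geo} give $(\varrho x+tx^*)/(\varrho+t)\in\cP$. The set of such $x$ therefore has volume at most $(1+t/\varrho)^dL$. Consequently, for fixed $c>0$ and any $s\ge0$,
\begin{equation}\label{out}
\frac1L\int_{\cH\setminus\cP}\e^{-c(D(x)-s)_+}\d x\le\int_0^\infty c\e^{-ct}\Big[\Big(1+\frac{t+s}\varrho\Big)^d-1\Big]\d t.
\end{equation}
The right side is at most $C(1+s/\varrho)^d$, and it tends to zero if $s=o(\varrho)$.

Put $\varphi(u,w):=\e^{-ru}(1-\exp\{-\e^{\alpha u}w\})$. Then
\begin{equation}\label{phi}
J[Z]=\frac1L\int_{\R^d}\varphi\big(\ell(x)-z-h,Z(x)\big)\d x,\qquad
|\varphi(u,w)|\le2\e^{(q-r)u}|w|^{q/\alpha}\quad(0<q\le\alpha).
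\end{equation}

Let $r=\alpha$. Use $q=\alpha$ for $u\le0$ and $q=\alpha-\epsilon$ for $u>0$. The integrand in \eqref{phi} is then bounded by $2M^*\e^{-c(D(x)-h)_+}$ for some $c>0$. So \eqref{out} gives (b), and it gives
\[
J[Z]=\E\varphi\big(\ell(U)-z-h,Z(U)\big)+o(1).
\]
As $u\to-\infty$, $\varphi(u,w)\to w$ uniformly for bounded $w$. Hence (c) follows from \eqref{deep}.

Let $r<\alpha$. Then $J[Z]=\int_\R J_u\,\d u$, where
\[
J_u:=\frac1L\int_\cH\varphi\big(u,Z(x+(u+h)\mathbf e_d)\big)\d x.
\]
Use $q=r+\epsilon$ for $u\le0$ and $q=r-\epsilon$ for $u>0$. The integrand is bounded by $2M^*\e^{-\epsilon|u|}\e^{-c(D(x)-|u+h|)_+}$. By \eqref{out},
\[
|J_u|\le CM^*\e^{-\epsilon|u|}(1+|u|)^d,
\]
which proves (b). For fixed $u$, the sequence $v=(u+h)\mathbf e_d$ is small. So \eqref{out} gives
\[
J_u=\E\varphi(u,Z(U+v))+o(1)\to\E\varphi(u,Z_\infty).
\]
Finally, $\int_\R\varphi(u,w)\d u=\gamma_rw^{r/\alpha}$ for $\operatorname{Re}w\ge0$. Dominated convergence proves (c).
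\end{proof}

Condition \eqref{geo} holds in each of our applications. Write $\1=(1,\dots,1)$.
\begin{itemize}
\item In \eqref{t1}, take $x^*=(z/m)\1$ and $\varrho=\min(z,m\log n-z)/m$. The growth conditions say exactly that $\varrho\to\infty$, and $L\le(m\varrho)^{m-1}$.
\item In \eqref{t3}, take $\varrho=\min(z/(m+1),\frac12\log n)$ and $x^*=\varrho\1$. Then $L\le\min(z,\log n)^m\le C\varrho^m$.
\item In the other cases $z\to\infty$, and $\cC$ lies between the positive orthant and a fixed cone with non-empty interior. Fix an interior point $x^\circ$ of the cone, with $\ell(x^\circ)=1$ if $r<\alpha$ and $\ell(x^\circ)=\frac12$ if $r=\alpha$. Take $x^*=zx^\circ$ and $\varrho=cz$ with a small constant $c$. Here $L\le z^d$ eventually.
\end{itemize}

Before proving \eqref{goal}, we make two reductions.

\medskip\noindent{\it Reduction to exact power tails.}
We may assume that, for some $t_0>1$, each $T_j$ has density $\psi_jt^{-\beta_j-1}$ on $(t_0,\infty)$.

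To see this, write $T_j=Q_j(W_j)$, where the $W_j$ are independent and uniform on $(0,1)$ and $Q_j$ is nonincreasing. By \eqref{tail}, $Q_j(w)\sim(\psi_j/(\beta_jw))^{1/\beta_j}$ as $w\to0$. Given $\delta\in(0,1]$, replace $Q_j$ by this power function on a sufficiently short interval $(0,w_0]$. The resulting variables $T_j^\delta\ge1$ have exact power tails, and $|\log(T_j^\delta/T_j)|\le\delta$. Let $\Psi^\delta$ and $\Theta^\delta$ refer to them.

By continuity and \eqref{inf}, $F/\bar F$ extends continuously to the radial compactification of $[0,\infty)^p$. By compactness, multiplying each coordinate of $y$ by a factor in $[\e^{-\delta},\e^\delta]$ changes $F(y)$ by at most $o(1)\bar F(y)$ as $\delta\to0$, uniformly in $y$. So there is $\epsilon(\delta)\to0$ such that
\[
|\Psi[F]-\Psi^\delta[F]|\le N\E\min\big(2,\epsilon(\delta)A^{-\alpha}K_n\big)\le C\Psi^1[\epsilon(\delta)\bar F].
\]
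The normalization $A$ does not depend on $\delta$. If \eqref{goal} holds for exact power tails, it follows that
\[
\limsup|\Psi[F]-\Theta^\delta[F]|\le C\Theta^1[\epsilon(\delta)\bar F].
\]
As $\delta\to0$, the right side tends to zero, and $\Theta^\delta[F]\to\Theta[F]$ by dominated convergence. This gives \eqref{goal} in general.

\medskip\noindent{\it Removal of small coordinates.}
For $n\ge2t_0$, the events
\[
\Omega_0:=\{|T|\le n\},\qquad\Omega_j:=\{T_j=|T|>n\},\quad1\le j\le p,
\]
form a partition up to null sets. For $I\subset\{1,\dots,p\}$, put
\[
\Lambda_I:=\{T_j>t_0\text{ for all }j\in I\},\qquad\Lambda_I':=\Lambda_I\cap\{T_j\le2t_0\text{ for some }j\in I\}.
\]
If $\Omega$ is a union of some of the $\Omega_j$, then
\begin{equation}\label{small}
|\Psi[F;\Omega\setminus\Lambda_I]|\le C\Psi[\bar F;\Omega\cap\Lambda_I'].
\end{equation}
Indeed, replace each $T_j\le t_0$, $j\in I$, by an independent draw from the law of $T_j$ conditioned on $(t_0,2t_0]$. This maps $\Omega\setminus\Lambda_I$ into $\Omega\cap\Lambda'_I$ and changes $K_n$ by a bounded factor. The law of the new vector is at most $C$ times the law of $T$, so \eqref{small} follows.

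In each computation of $\lim\Psi[F;\Omega\cap\Lambda_I]$ below, the coordinates $T_j$, $j\in I$, tend to infinity in the integrand. The same computation with $\bar F$ and $\Lambda'_I$ therefore has limit zero. By \eqref{small}, the restriction to $\Lambda_I$ does not affect the limit.

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{lem2}, it is enough to check \eqref{goal}.

\medskip\noindent{\it Proof of \eqref{t1} and \eqref{t3}.}
In \eqref{t3} take $r=r_*=\alpha$. In both cases $H(r)<1$. Let $k=k(r)$, $m=m(r)$ and $I=\{1,\dots,k+m\}$. Substitute
\[
T=(ny_1,\dots,ny_k,\ \e^{x_1},\dots,\e^{x_m},\ T_{k+m+1},\dots,T_p).
\]
On $\Lambda_I$, $N$ times the law of the first $k+m$ coordinates becomes $\psi_{k+1}\cdots\psi_{k+m}\,\e^{r(z-\ell(x))}\nu_k(\d y)\d x$. By \eqref{A},
\begin{equation}\label{rep}
\Psi[F;\Lambda_I]=\psi_{k+1}\cdots\psi_{k+m}\,\E\int J[Z]\,\nu_k(\d y),\qquad
Z(x):=R_{k+m}^\alpha\Pi(y)^\alpha F(T/n)\1_{\Lambda_I}.
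\end{equation}
The expectation is over $\sigma$ and the remaining coordinates of $T$. Fix these variables and $y$.

On $\Lambda_I$ the $x_j$ are positive, so $1\vee|T/n|\ge\max(1,|y|,\e^{\dist(x,\cC)})$. Hence, for $0<\eta<\alpha-1$, \eqref{Zb} holds with
\[
M=CR_{k+m}^\alpha\Pi(y)^\alpha(1\vee|y|)^{1-\alpha+\eta}.
\]
By \eqref{int1} and $r<\beta_{k+m+1}$, we have $\E\int M^*\d\nu_k<\infty$ for small $\eta$ and $\epsilon$.

At $x=U+v$, Lemma~\ref{lem3}(a) gives $x_j\to\infty$ and $\log n-x_j\to\infty$ in probability. Thus $T_j\to\infty$ for $j\in I$, and $T/n\to y$. So $Z(U+v)\to R_{k+m}^\alpha\Pi(y)^\alpha F(y)$ in probability. Lemma~\ref{lem3}(b), (c) and dominated convergence show that \eqref{rep} tends to \eqref{Y}, with $F$ in place of $F_g$.

\medskip\noindent{\it Proof of \eqref{t4}.}
Now $r=r_*$ and $H(r)=1$. With $k$, $m$ and $I$ as before, substitute
\[
T_j=n\e^{x_0/\chi}u_j\quad(1\le j\le k,\ u_1=1),\qquad T_{k+j}=\e^{x_j}\quad(1\le j\le m).
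\]
Since $\bar\beta_k=r\chi$, the measure $\nu_k(\d y)$ becomes $\e^{-rx_0}\d x_0\,\tilde\nu(\d u)$. Since $k\alpha=\alpha\chi+\alpha-1$, we have $\Pi(y)^\alpha=\e^{\alpha x_0}\Pi(u)^\alpha(T_1/n)^{\alpha-1}$. Therefore, now with $x=(x_0,\dots,x_m)$,
\begin{gather*}
\Psi[F;\Lambda_I]=\psi_{k+1}\cdots\psi_{k+m}\,\E\int J[Z]\,\tilde\nu(\d u),\\
Z(x):=R_{k+m}^\alpha\Pi(u)^\alpha(T_1/n)^{\alpha-1}F(T/n)\1_{\Lambda_I}.
\end{gather*}
We have $(T_1/n)^{\alpha-1}|F(T/n)|\le C(\bar T/T_1)^{1-\alpha}$ and $\bar T/T_1\ge|u|$. On $\Lambda_I$, adding $\chi\log(\bar T/T_1)$ to $x_0$ moves $x$ into $\cC$. So $\bar T/T_1\ge\e^{\dist(x,\cC)/\chi}$ as well. Thus \eqref{Zb} holds with $\eta/\chi$ in place of $\eta$ and
\[
M=CR_{k+m}^\alpha\Pi(u)^\alpha|u|^{1-\alpha+\eta}.
\]
The $\tilde\nu$ version of \eqref{int1} shows that $M^*$ is integrable for small $\eta$ and $\epsilon$.

At $x=U+v$, Lemma~\ref{lem3}(a) gives, in probability, $T_j\to\infty$ for $j\in I$, $T_1/n\to\infty$ and $T/T_1\to u$. By \eqref{inf} and homogeneity, $Z(U+v)\to R_{k+m}^\alpha\Pi(u)^\alpha G(u)$. Lemma~\ref{lem3} and dominated convergence give the limit \eqref{V1}.

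\medskip\noindent{\it Proof of \eqref{t2}.}
Take $I=\{1,\dots,k\}$ and $T_j=ny_j$ for $j\in I$. Then
\begin{equation}\label{poi}
\Psi[F;\Lambda_I]=\frac N{n^{\bar\beta_k}}\,\E\int\big(1-\exp\{-R_k^\alpha\Pi(y)^\alpha F(T/n)\}\big)\1_{\Lambda_I}\,\nu_k(\d y).
\end{equation}
Here $F(T/n)\to F(y)$ and $|F(T/n)|\le C\bar F(y)$. By \eqref{int2} and dominated convergence, the limit is \eqref{Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Again we check \eqref{goal}. Here $k(r)=0$ and $z=r^{-1}\log N$. The set $\cP$ is a simplex of volume $L=z^{e(r)}/e(r)!$. Let $m=m(r)$, $I=\{1,\dots,m\}$ and $T_j=\e^{x_j}$ for $j\in I$. As in \eqref{rep},
\begin{equation}\label{rep2}
\Psi[F;\Omega\cap\Lambda_I]=\psi_1\cdots\psi_m\,\E J[Z],\qquad
Z(x):=(A'/A)^\alpha R_m^\alpha F(T/n)\1_{\Omega\cap\Lambda_I}.
\end{equation}
By Lemma~\ref{lem3}(a), at $x=U+v$ we have $T_j\to\infty$ in probability for $j\in I$.

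In parts (ii) and (iii), for every small $v$,
\begin{equation}\label{sep}
\big||U+v|-\log n\big|\to\infty\ \text{ in probability},\qquad
\P(|U+v|\le\log n)-\P(|U|\le\log n)\to0.
\end{equation}
If $e(r)\ge1$, this holds because $|U|/z$ has a fixed continuous distribution and $|v|=o(z)$. If $m=0$, it is trivial. In the remaining case the index $1$ is critical. Then $U=z$ and $v=O(1)$, while $|z-\log n|\to\infty$ by assumption.

\medskip\noindent{\it Proof of (ii).}
Take the sure event as $\Omega$ in \eqref{rep2}. For $\alpha=1$, the function $F$ is bounded and tends to the constant $G$ at infinity. So \eqref{Zb} holds with $M=CR_m$, and $\E M^*<\infty$ for small $\epsilon$. By \eqref{sep}, $Z(U+v)$ converges in distribution to a variable equal to $R_mF(0)$ with probability $\lambda$ and to $R_mG$ otherwise. Lemma~\ref{lem3} and dominated convergence give \eqref{Th1}.

\medskip\noindent{\it Proof of (iii).}
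Here $A=A'+A''$. We first record three consequences of the growth condition:
\begin{align}
\lambda>0&\quad\text{implies}\quad\P(|U|\le\log n)\to1,\label{g1}\\
\lambda<1,\ \beta<1&\quad\text{implies}\quad N^{1/\beta}/n\to\infty,\label{g2}\\
\lambda<1,\ \beta=1&\quad\text{implies}\quad\log n=o(\log N).\label{g3}
\end{align}
For $\beta\le\alpha$ we have
\[
\log(A''/A')=(1/\alpha-1)(z-\log n)-\beta^{-1}\log L.
\]
This is bounded above if $\lambda>0$, and bounded below if $\lambda<1$. When $e(r)\ge1$, \eqref{g1} and \eqref{g2} follow because $\log L\to\infty$, $\log L=o(z)$ and $|U|/z<1$ a.s. When $e(r)=0$, they follow from $|z-\log n|\to\infty$.

For $\beta>\alpha$ we have $m=0$, so \eqref{g1} is trivial. If $\alpha<\beta<1$, then $(A''/A')^\alpha=(N^{1/\beta}/n)^{1-\beta}n^{\alpha-\beta}$, which gives \eqref{g2}. If $\beta=1$, then $(A''/A')^\alpha=\alpha^{-1}n^{\alpha-1}\log N$, which gives \eqref{g3}.

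Take $\Omega=\Omega_0$ in \eqref{rep2}. Then \eqref{Zb} holds with $M=CR_m^\alpha$. Moreover, $Z(U+v)\to\lambda^\alpha R_m^\alpha F(0)$ in probability. This is clear for $\lambda=0$, and it follows from \eqref{sep} and \eqref{g1} for $\lambda>0$. By Lemma~\ref{lem3} and dominated convergence,
\begin{equation}\label{om0}
\Psi[F;\Omega_0]\to\lambda^r\kappa_rF(0)^{r/\alpha}.
\end{equation}

Now let $j\ge1$. If $\beta>1$, then
\[
|\Psi[F;\Omega_j]|\le CNA^{-\alpha}\E[K_n;\Omega_j]\le Cn^{\alpha-1}\E[R_0^\alpha T_j^{1-\alpha}]\to0.
\]
If $\beta\le1$, we apply Lemma~\ref{lem3} with new data. Take $d=1$ and $\cC=[0,\infty)$, replace $r$ by $\alpha\beta$, and replace $z$ by $z'':=(\alpha\beta)^{-1}\log N$. The volume $L''$ equals $1$ if $\beta<1$ and $z''$ if $\beta=1$. In both cases $A''=n(NL'')^{1/(\alpha\beta)}$.

Suppose that $\beta_j=\beta$. The substitution $T_j=\e^{\alpha x}$ gives
\[
\Psi[F;\Omega_j]=\alpha\psi_j\E J[Z],\qquad
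Z(x):=(A''/A)^\alpha(R_0/T_j)^\alpha(T_j/n)^{\alpha-1}F(T/n)\1_{\Omega_j}.
\]
The bound \eqref{Zb} holds with $M=C(R_0/T_j)^\alpha$, which does not involve $T_j$. Since $\alpha\beta<\beta$, we have $\E M^*<\infty$ for small $\epsilon$. The new uniform point $U''$ equals $z''$ if $\beta<1$, and it is uniform on $[0,z'']$ if $\beta=1$. For $\lambda<1$, \eqref{g2} and \eqref{g3} show that $T_j/n\to\infty$ in probability at $x=U''+v$. Therefore
\[
Z(U''+v)\to(1-\lambda)^\alpha(R_0/T_j)^\alpha G(\mathbf e_j)
\]
in probability, and this is trivially true for $\lambda=1$ too. By Lemma~\ref{lem3} and dominated convergence,
\begin{equation}\label{omj}
\Psi[F;\Omega_j]\to(1-\lambda)^{\alpha\beta}\alpha\gamma_{\alpha\beta}\,\psi_j\,\E(R_0/T_j)^{\alpha\beta}\,G(\mathbf e_j)^\beta.
\end{equation}

Suppose that $\beta_j>\beta$. On $(n,\infty)$ the density of $T_j$ is at most $\psi_jn^{\beta-\beta_j}t^{-\beta-1}$. The same substitution and Lemma~\ref{lem3}(b) give
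\begin{equation}\label{neg}
|\Psi[F;\Omega_j]|\le C\Psi[\bar F;\Omega_j]\le Cn^{\beta-\beta_j}\to0.
\end{equation}
This estimate uses only $A''=O(A)$. Adding \eqref{om0}, \eqref{omj} and \eqref{neg} and comparing with \eqref{Y} and \eqref{V2}, we obtain the exponent of $\lambda\cY_r(\tau)+(1-\lambda)V\tau$ with independent summands.

\medskip\noindent{\it Proof of (i).}
For $\alpha=1$, the proof of \eqref{t2} applies unchanged. For $\alpha<1$, the bound $|F(T/n)|\le C\bar F(y)$ used in \eqref{poi} holds on $\Omega_0\cup\Omega_1$. The indicator of this event tends to $1$ pointwise in the integrand, so $\Psi[F;\Omega_0\cup\Omega_1]$ tends to \eqref{Z}. Since $A=n^{1+1/\alpha}\asymp A''$ and $\beta_2>\beta$, the events $\Omega_j$ with $j\ge2$ are negligible by \eqref{neg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
The assumptions give $|1-w_l|\ge c$, and $|w_l-w_{l'}|\ge c|w_l|$ for $l\ne l'$, with a non-random $c>0$. Hence $\sigma=1/Q(1)$ is positive and bounded away from $0$ and $\infty$. Also $1/Q(x)=\sum_lC_l/(1-w_lx)$, where the coefficients $C_l=\prod_{l'\ne l}w_l/(w_l-w_{l'})$ are bounded. We use the identity
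\begin{equation}\label{BN}
\frac1{1-wx}=\frac1{1-w}-\frac w{1-w}\cdot\frac{1-x}{1-wx}.
\end{equation}
It shows that $\tilde X(t)=X(t)+W(t)-W(t-1)$, where $X$ solves \eqref{ARp} and
\[
W(t)=\Pi(T)\sum_lC_l'\sum_sb_l(t-s)\vep(s),\qquad b_l:=(1-w_lB)^{-1}b,\qquad|C_l'|\le C.
\]
We claim that
\[
\sum_t|b_l(t)|^\alpha\le C(1-|w_l|)^{-1}|T|^{1-\alpha}.
\]
By \eqref{bb}, $\sum_tb(t)^\alpha\le C|T|^{1-\alpha}$. For $\alpha\le1$, the claim follows by subadditivity. For $\alpha>1$, apply \eqref{BN} to $b_l$, and use Young's inequality with $\sum_t|b(t)-b(t-1)|\le2/|T|$. The last bound holds for the geometric factor of $b$ with the largest $T_j$, and convolution with the other factors preserves it.

Now apply \eqref{tailb} and average over the $w_l$. Since $K_1\le n^{-\min(\alpha,1)}K_n$, the conditional probability of $|\sum_{i\le N}W_i(t)|>xA$, given the $a_j^{(i)}$, is at most $Cx^{-\alpha}n^{-\min(\alpha,1)}\Sigma$ for every $t$. As $\Sigma$ is tight, the telescoping remainder is negligible.
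\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
(i) By \eqref{int2}, $\sum_i(R^{(i)})^\alpha\Pi(y^{(i)})^\alpha\bar F(y^{(i)})<\infty$ a.s. Given the Poisson points, the terms of the series are independent and have exponents $(R^{(i)})^\alpha\Pi(y^{(i)})^\alpha F_g(y^{(i)})$. These exponents are summable. So the series converges in distribution, and hence a.s. The exponential formula for Poisson processes gives \eqref{Z}.

\medskip\noindent
(ii) Insert \eqref{scale} into \eqref{Z} and replace $y$ by $cy$.

\medskip\noindent
(iii) For both values of $r$ we have $H(r)=k+1/\alpha-\bar\beta_k/r$. Fix $\mu<1$ in the first case and $\mu>1$ in the second, and let $N=[\mu n^{\bar\beta_k}]$ with $n\to\infty$. In the first case $m\log n-z\to|\log\mu|/r$, and in the second $z\to|\log\mu|/r$. In both cases $\cP$ is eventually a simplex, and
\[
L\to L_\mu:=\frac{(|\log\mu|/r)^{e(r)}}{e(r)!},\qquad\frac{A_{N,n}(r)}{n^{k+1/\alpha}}\to(\mu L_\mu)^{1/r}.
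\]
By \eqref{t2}, $A_{N,n}(r)^{-1}S_{N,n}\to_{\rm fdd}(\mu L_\mu)^{-1/r}\cZ_{k,\mu}$.

Fix finitely many time points and a sequence $\mu_j\to0$, respectively $\mu_j\to\infty$. Choose $n_j$ so large that, at these points, the two laws in the last convergence are within Prokhorov distance $1/j$. Taking $n_j$ larger if necessary, we may also ensure that $(N_j,n_j)$ satisfies the growth conditions of Theorem~\ref{thm1}(i) or (iii) for this $r$. Hence $(\mu L_\mu)^{-1/r}\cZ_{k,\mu}$ has the limit given by that theorem. Now put $\mu=c^{-\bar\beta_k}$ and use (ii).
\end{proof}

\end{document}
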